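\documentclass[preprint,aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Breakdown of Universal Short-Time Behavior in the\\
Kosterlitz-Thouless Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench of the two-dimensional clock or $XY$ model to the
Kosterlitz-Thouless phase, a small initial magnetization $m_0$ is
believed to grow as $m_0t^\theta$, with a universal exponent
$\theta(T)>0$. We show that this law is incompatible with dynamic
scaling of the vortex gas. If the coarsening gas conducts, the
exponent runs as $\theta(t)=\theta_*-\kappa\ln\Lambda$, where
$\Lambda\simeq\Lambda_0+\frac14\ln t$. A fluctuation-response
inequality gives $\kappa>0$. The initial increase then stops at a
finite amplification factor, and below a nonzero threshold the
initial magnetization never removes the vortices. If the gas does
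not conduct, $\theta$ depends on the initial state. These results
rest on one scaling assumption. For the Villain model with slow
vortices, started from independent spins, we assume nothing and
prove that the magnetization \emph{decays} over an arbitrarily
long period. The exact exponent is
$T/8\pi J+\pi/24-m_0^2/\pi+O(m_0^4)$.
\end{abstract}
\maketitle

\section{Introduction}

A spin system with nonconserved order parameter that is quenched
from a disordered state to a critical point remembers a small
initial magnetization $m_0$ in a universal way. Janssen, Schaub,
and Schmittmann \cite{jss} showed that
\begin{equation}\label{ustb}
m(t)\sim m_0\,t^{\theta},\qquad \theta=\frac{\eta_0-\eta}{2z},
\end{equation}
where $\eta_0$ is an independent exponent attached to the initial
state. The increase lasts until $t_0\sim m_0^{-2z/\eta_0}$, and
then the decay $m\sim t^{-\eta/2z}$ takes over. Thus every
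$m_0\neq0$, however small, eventually produces as much order as a
fully magnetized start. This is called universal short-time
behavior (USTB).

Czerner and Ritschel \cite{cr} proposed that USTB holds throughout
the Kosterlitz-Thouless (KT) phase, with a new exponent
$\eta_0(T)$. For the 6-state clock model they measured values from
$\theta=0.254(5)$ at $T/J=0.92$ to $\theta=0.314(2)$ at
$T/J=0.68$. Combining $\theta$ with the exponents of the
autocorrelation function and the second moment, they obtained
$z\approx2.2$ and values of $\eta$ compatible with equilibrium
data. They took this agreement as confirmation of the hypothesis.

Later work refined the picture. An initial increase was also seen
in the $XY$ model \cite{okano}. Bray, Briant, and Jervis
\cite{bbj} traced the apparent $z>2$ to the growth law
$\xi\sim(t/\ln t)^{1/2}$ of a state with free vortices
\cite{yurke}. This logarithm was then built into short-time fits
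\cite{zheng} and into the description of aging \cite{aging}.
Theories of biased quenches treat $m_0$ as a relevant variable
\cite{bias}. In all of these, the memory of the initial state is
still a power of the growing length. Exact memory exponents are
known for initial states without free vortices \cite{rb}.

Here we show that the logarithm has a stronger effect. Phase
diffusion reaches the distance $\sqrt{Dt}$, which slowly outgrows
$\xi$. Every moving vortex within that distance turns the local
spins by a small random angle, and the sum of the squared angles
diverges logarithmically. We study the amplification factor and
its running exponent,
\begin{equation}
\chi(t)=\lim_{m_0\to0}\frac{m(t)}{m_0},\qquad
\theta(t)=\frac{d\ln\chi}{d\ln t},
\end{equation}
and obtain the following.
\begin{enumerate}
\item If the vortex gas has a nonzero conductivity, then
\begin{equation}\label{main}
\theta(t)=\theta_*-\kappa\ln\frac{Dt}{\xi^2}+o(1),\qquad
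\chi(t)=t^{-\kappa\ln\ln t+O(1)},
\end{equation}
where $\theta_*$ and $\kappa>0$ depend only on $\eta$.
\item In that case $\chi$ is bounded, and $t_0$ is infinite for
all $m_0$ below a threshold $m_c>0$.
\item If the conductivity vanishes, $\theta$ depends continuously
on the initial state. So in neither case is there a universal
$\eta_0(T)$.
\item In a lattice model with KT equilibrium and slow vortices,
the exponent can be computed exactly for the initial states of
Ref.~\cite{cr}. It is negative and depends on $m_0$.
\end{enumerate}
Statements 1--3 are derived within scaling theory, from an
assumption stated in Sect.~III\,A. They are not mathematical
theorems. Statement 4 is proved.

Several ingredients have precedents. Rojas and Rutenberg
\cite{rojas} saw numerically that spin waves stay important
arbitrarily late after the quench. Frozen random dipoles are known
to add to the exponent $\eta$ \cite{rsn}. Vortex phase slips act
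as a dephasing noise in a driven stationary $XY$ model \cite{lml}.
The factorization in Sect.~III\,C is analogous to that used for
the zero-bias anomaly of a two-dimensional conductor \cite{ls}.

Section~II recalls the model and its long-wavelength equations.
Section~III contains the scaling analysis and its relation to the
Monte Carlo data. Section~IV contains the theorem and its proof.

\section{The clock model and its vortices}

The $p$-state clock model has the Hamiltonian
$H=-J\sum_{\langle ij\rangle}\cos(\vartheta_i-\vartheta_j)$, with
angles restricted to multiples of $2\pi/p$. For $p\ge5$ a KT phase
occupies an interval $T_1<T<T_2$, across which $\eta$ rises from
$4/p^2$ to $1/4$ \cite{jose}. The $XY$ model is the case
$p=\infty$, $T_1=0$. In the interior of the interval, to which we
restrict ourselves, both the $p$-fold anisotropy and the fugacity
of thermal vortex pairs are irrelevant. They only renormalize the
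stiffness and the phase diffusion constant $D$, which remains
nonzero \cite{cw}. The clock and $XY$ models therefore obey the
same equations at large scales.

Let $\mathbf u$ be the local phase gradient, and let the free
vortices have charges $q_i=\pm1$ and positions $\mathbf X_i$. The
standard equations are \cite{ahns,yurke,bbj}
\begin{align}
\partial_t\vartheta&=D\,\nabla\cdot\mathbf u+\zeta,
\label{phase}\\
\partial_t\mathbf u&=\nabla\partial_t\vartheta-\mathbf w,\qquad
\mathbf w=2\pi\,\hat{\mathbf z}\times\sum_iq_i\dot{\mathbf X}_i\,
\delta(\mathbf x-\mathbf X_i),\label{slip}\\
d\mathbf X_i&=\nu q_i\,\mathbf u\times\hat{\mathbf z}\,dt
+\sqrt{2\eta\nu}\;d\mathbf W_i .\label{vortex}
\end{align}
Here $\zeta$ is white noise of strength $4\pi\eta D$, the
$\mathbf W_i$ are standard Brownian motions, and opposite vortices
annihilate on contact. The field $\mathbf w$ is the rate of phase
slip. We call it the vortex current.

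A vortex drags the surrounding spins along, so its mobility $\nu$
depends logarithmically on the typical distance $\xi$ between
vortices. In lattice units,
\begin{equation}\label{Lambda}
\xi^2=\nu t,\qquad
\Lambda:=\frac D\nu=\frac{Dt}{\xi^2}=\Lambda_0+\tfrac12\ln\xi
\simeq\Lambda_0+\tfrac14\ln t .
\end{equation}
The constant $\Lambda_0$ measures the friction of the core and
depends on the microscopic dynamics. Since $\Lambda\to\infty$, a
band of wave numbers opens between $1/\sqrt{Dt}$ and $1/\xi$.

\section{Scaling Analysis}

\subsection{The scaling assumption}

In the variables $\mathbf x/\xi$ and $\tau=\ln t$, the only
parameter left in (\ref{vortex}) as $\Lambda\to\infty$ is $\eta$.
Fix a small number $\epsilon$, and call a mode \emph{long} if
$k<\epsilon/\xi(t)$. We apply the simple scaling picture of
Ref.~\cite{cr} to everything except the long modes.

\medskip\noindent\textbf{Assumption.} \emph{In the variables
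$\mathbf x/\xi$ and $\tau$, the vortex gas approaches a stable,
stationary, isotropic state. Its density $\rho$ is such that
$\sigma_0=2\pi\rho\xi^2$ is finite and nonzero. Once the long
modes are prescribed, correlations and responses are short ranged
in $\mathbf x/\xi$, those of the current decay exponentially in
$\tau$, and a weak magnetization evolves with a power of $t$.}
\medskip

Seen from the long modes, the gas is then a medium in the sense of
macroscopic electrodynamics. Its current is a linear response plus
a noise:
\begin{equation}\label{medium}
t\,\mathbf w_{\mathbf k}(\tau)=\int_0^\infty K(\tau')\,
\mathbf u_{\mathbf k}(\tau-\tau')\,d\tau'
+\mathbf f_{\mathbf k}(\tau),
\end{equation}
\begin{equation}
\langle f_a(\mathbf x,\tau)f_b(\mathbf x',\tau')\rangle
=\delta_{ab}\,\delta(\mathbf x-\mathbf x')\,
\mathcal N(\tau-\tau').
\end{equation}
Rotation and reflection symmetry make $K$ and $\mathcal N$
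scalars. Both $\mathbf u$ and $t\mathbf w$ are inverse lengths, so
in two dimensions $K$ and $\mathcal N$ are dimensionless. They
cannot depend on $\xi$, and they are the same at all times. The
noise is Gaussian because each mode sums the currents of about
$(k\xi)^{-2}$ nearly independent cells. By (\ref{vortex}), $K$
contains the instantaneous part $\sigma_0\delta(\tau')$.

Two numbers will matter, the conductivity and the noise strength:
\begin{equation}
\sigma=\int_0^\infty K\,d\tau,\qquad
N=\int_{-\infty}^\infty\mathcal N\,d\tau .
\end{equation}
At $k\to0$, Eq.~(\ref{slip}) becomes
$\partial_\tau\mathbf u=-K*\mathbf u-\mathbf f$. Its growth
exponents are the zeros of $s+\tilde K(s)$, where $\tilde K$ is
the Laplace transform of $K$. If $\sigma=\tilde K(0)$ were
negative, there would be a positive zero, contradicting stability.
So $\sigma\ge0$. Unbound vortices are expected to give $\sigma>0$,
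and we treat this case first. The case $\sigma=0$ is dealt with in
Sect.~III\,D.

\subsection{Random rotation by the long modes}

Let $v$ and $f$ be the components of $\mathbf u_{\mathbf k}$ and
$\mathbf f_{\mathbf k}$ along $\mathbf k$, and put $y=Dk^2t$.
Equations (\ref{phase}) and (\ref{slip}) give two expressions for
the angular velocity of the mode:
\begin{align}
ik\,\partial_\tau\vartheta_{\mathbf k}
&=-y\,v+ikt\,\zeta_{\mathbf k},\label{one}\\
ik\,\partial_\tau\vartheta_{\mathbf k}
&=\partial_\tau v+K*v+f .\label{two}
\end{align}
Their difference is a closed linear equation for $v$, with damping
$y$. As a noise in $\tau$, the term $kt\zeta_{\mathbf k}$ has
strength $4\pi\eta y$. A given mode is long until
$y=\epsilon^2\Lambda$, and $y$ grows as $e^\tau$. We split its
history into two stages and quote variances per unit area.

\emph{First stage, $y<1$.} The variance of $v$ is of order one, by
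stationarity. Integrate (\ref{one}). Since $\int y\,d\tau\le1$
over this stage, the change of $k\vartheta_{\mathbf k}$ has
variance $O(1)$.

\emph{Second stage, $1<y<\epsilon^2\Lambda$.} Phase diffusion now
relaxes $v$ at the rate $y$. The variance of $v$ stays of order
one and tends to its thermal value $2\pi\eta$. The integral of $v$
is essentially the integral of its sources divided by $y$, so
\begin{equation}
\Big\langle\Big|\int v\,d\tau\Big|^2\Big\rangle
=O\Big(1+\int\frac{N+4\pi\eta y}{y^2}\,d\tau\Big)=O(1).
\end{equation}
Integrate (\ref{two}). The first term gives boundary values of
$v$. The second is $O(1)$, because $K$ is integrable. The third
has no restoring force and performs a random walk:
\begin{equation}
ik\,\Delta\vartheta_{\mathbf k}=\int f\,d\tau+O(1).
\end{equation}
The $O(1)$ terms depend on $f$ only near the two ends of the
stage, with weights that decay exponentially in $\tau$. Their
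covariance with $\int f\,d\tau$ is therefore also $O(1)$. The
stage lasts $\ln(\epsilon^2\Lambda)$ units of $\tau$, so that
\begin{equation}\label{mode}
\langle|\Delta\vartheta_{\mathbf k}|^2\rangle
=\frac{N\ln(\epsilon^2\Lambda)+O(1)}{k^2}.
\end{equation}

The reason for this growth is simple. A longitudinal $\mathbf w$
is a divergence-free flow of vortex charge. It builds up no charge
that could oppose it, and in the second stage the phase gradient
it leaves behind diffuses away before it can react on the
vortices.

Let $\vartheta_<$ denote the part of the rotation carried by modes
that are long at the given time. Let
$\Phi(t)=\int^\tau\partial_{\tau'}\vartheta_<\,d\tau'$ be the
angle accumulated at a fixed point. We sum over modes with the
measure $d^2k/(2\pi k)^2$. Modes in the second stage gain variance
at the rate $N$. The $O(1)$ terms come from modes crossing the two
edges of the band, and the measure of these is $1/4\pi$ per edge
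and per unit of $\tau$. Hence
\begin{equation}\label{var}
\frac{d\langle\Phi^2\rangle}{d\tau}
=N\int_{1/\sqrt{Dt}}^{\epsilon/\xi}\frac{dk}{2\pi k}+C+o(1)
=\frac N{4\pi}\ln(\epsilon^2\Lambda)+C+o(1),
\end{equation}
where $C$ does not depend on $\Lambda$.

\subsection{Bulk behavior of the magnetization}

Let $m(\mathbf x,\tau)$ be the complex local magnetization, to
first order in $m_0$, averaged over everything except the history
of the long modes. If the long modes were at rest, it would follow
a power law $t^{\theta_\epsilon}$, by assumption. This is the
usual argument for (\ref{ustb}).

The long modes enter at zeroth order in gradients in only one way.
A rotation that is uniform over many cells leaves the vortex
motion unchanged and turns $m$ by the same angle. Thus $O(2)$
invariance fixes
\begin{equation}\label{bias}
\partial_\tau m=\big[\theta_\epsilon
+i\,\partial_\tau\vartheta_<(\mathbf x,\tau)\big]m
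+c\,\xi^2\nabla^2m+\dots
\end{equation}
The omitted terms involve further gradients or the long modes of
$\xi\mathbf u$ and $\xi t\mathbf w$. Each of these is of order
$\epsilon$, so they can only shift $\theta_\epsilon$ by an amount
that stays finite as $\Lambda\to\infty$.

The solution of (\ref{bias}) is $m_0t^{\theta_\epsilon}$ times an
average of $\exp(i\int\partial_\tau\vartheta_<\,d\tau)$ over paths
that move a distance of order $\xi$ per unit of $\tau$. During
that time the field $\partial_\tau\vartheta_<$ varies only on the
scale $\xi/\epsilon$, and it decorrelates within a few units of
$\tau$. The variance of the angle along such a path is therefore
given by (\ref{var}), up to a change of $C$. The Gaussian average
yields
\begin{equation}\label{factor}
\chi(t)\propto t^{\theta_\epsilon}\,
e^{-\langle\Phi^2\rangle/2}.
\end{equation}
Collecting all constants into $\theta_*$, from which the arbitrary
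$\epsilon$ must cancel, we arrive at
\begin{equation}\label{run}
\theta(t)=\theta_*-\kappa\ln\Lambda(t)+o(1),\qquad
\kappa=\frac N{8\pi}.
\end{equation}
With (\ref{Lambda}) and
$\int^\tau\ln\Lambda\,d\tau'=\tau\ln\tau+O(\tau)$, this is
(\ref{main}).

Neither higher cumulants nor rare regions change the logarithm. A
cell at distance $r$ turns the spin by an angle of order $\xi/r$.
It contributes $(\xi/r)^n$ to the $n$th cumulant of $\Phi$, and
the sum over cells converges for $n\ge3$. Nor can the
magnetization shelter in a region without vortex currents. Keeping
an area $R^2\xi^2$ quiet costs a log-probability of order $R^2$
per unit of $\tau$ and saves only $\kappa\ln R^2$. The best $R$ is
thus independent of $\Lambda$. The same comparison rules out paths
that move much farther than $\xi$.

\subsection{Positivity of $\kappa$, and the insulating case}

It remains to exclude $N=0$. The gas is far from equilibrium, so
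we use the fluctuation-response inequality \cite{ds} in place of
the fluctuation-dissipation theorem. Choose $\mathbf k$ in the
band. For a period $1\ll\Delta\tau\ll\ln\Lambda$, add
$e_0\hat{\mathbf k}\cos(\mathbf k\cdot\mathbf x)$ to the field
that acts on the vortices in (\ref{vortex}). Phase diffusion keeps
the induced $v$ small, so this field is not screened. In a system
of area $\Omega$, consider
\begin{equation}
Y=\int d\tau\int d^2x\;t\,\mathbf w\cdot\hat{\mathbf k}\,
\cos(\mathbf k\cdot\mathbf x).
\end{equation}
By (\ref{medium}),
$\partial\langle Y\rangle/\partial e_0=\sigma\Omega\Delta\tau/2$
and $\mathrm{Var}\,Y=N\Omega\Delta\tau/2$.

Differentiating the Gaussian weight of the vortex paths gives the
same derivative as $\langle Y\mathcal S\rangle$, where
\begin{equation}
\mathcal S=\sum_iq_i\int\sqrt{\frac\nu{2\eta}}\,
\cos(\mathbf k\cdot\mathbf X_i)\,
(\hat{\mathbf k}\times\hat{\mathbf z})\cdot d\mathbf W_i .
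\end{equation}
This stochastic integral has mean zero and variance
$\rho\nu t\,\Omega\Delta\tau/4\eta
=\sigma_0\Omega\Delta\tau/8\pi\eta$.
The Cauchy-Schwarz inequality now gives
$N\ge4\pi\eta\sigma^2/\sigma_0$, that is,
\begin{equation}\label{bound}
\kappa\ge\frac{\eta\,\sigma^2}{2\sigma_0}>0 .
\end{equation}
As a check, vortices that drift and diffuse independently have
$\sigma=\sigma_0$ and $N=4\pi\eta\sigma_0$, which saturates the
bound.

Now suppose that $\sigma=0$ and that (\ref{ustb}) holds with a
finite $\theta$. Take the unmagnetized state at a time $t_1$ in
the scaling regime. Turn its spins by an independent Gaussian
field $\varphi$, with
$\langle|\varphi_{\mathbf k}|^2\rangle=2\pi\delta/k^2$ for
$k<1/\sqrt{Dt_1}$. The new state is $O(2)$ symmetric. Its spin
correlations are those of the old state times a factor at most
one, so they are still short ranged, although $\mathbf u$ has
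acquired a dipolar tail. Use it as an initial state, with a small
uniform magnetization.

The added field $\delta v$ starts at $ik\varphi_{\mathbf k}$ and
has vanished once $y\gg1$. Integrating (\ref{two}), we find the
extra rotation
\begin{equation}
\delta\vartheta_{\mathbf k}=-\varphi_{\mathbf k}
+\frac\sigma{ik}\int\delta v\,d\tau .
\end{equation}
For $\sigma=0$ the second term is absent, and every mode with
$k>1/\sqrt{Dt}$ has turned by $-\varphi_{\mathbf k}$. This adds
$(\delta/2)\ln(t/t_1)$ to $\langle\Phi^2\rangle$. The local gas is
unaffected, since the added field has mean square
$O(\delta/Dt)\ll\xi^{-2}$. By (\ref{factor}),
\begin{equation}
\theta\to\theta-\delta/4 .
\end{equation}
The exponent thus varies continuously among initial states with
short-ranged spin correlations, and it can be made negative. An
insulating gas is no more compatible with USTB than a conducting
one.

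\subsection{Threshold and finite-size scaling}

We return to $\sigma>0$. By (\ref{run}), $\chi(t)$ has a finite
maximum and afterwards decays faster than any power.

Nonlinear effects are controlled by the ratio of $m$ to the
magnetization of an ordered cell, $B=m\,\xi^{\eta/2}$. In the
linear regime,
\begin{equation}\label{B}
\frac{d\ln B}{d\tau}=\theta_*+\frac\eta4-\kappa\ln\Lambda+o(1).
\end{equation}
A single cell feels a somewhat larger magnetization than the
average, because it does not average over the modes that are still
long. These have accumulated the variance
$\frac N{4\pi}\int_1^\Lambda\ln y\,dy/y\simeq\kappa\ln^2\Lambda$.
The expansion parameter is therefore
$B\exp(\frac12\kappa\ln^2\Lambda)$, up to a power of $\Lambda$.

Since $\int\ln\Lambda\,d\tau$ grows much faster than
$\ln^2\Lambda$, this parameter is bounded \emph{for all times} by
a constant times $m_0$, and it tends to zero. For small enough
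$m_0$ the nonlinear terms thus remain small forever. Their
$O(2)$-invariant part is a weak, decaying perturbation of a stable
state, and the $n$th harmonic is dephased with $n^2\kappa$ in
place of $\kappa$.

Hence there is an $m_c>0$ such that for $m_0<m_c$ the vortex
density keeps decaying as $\ln t/t$, while $m$ follows
(\ref{main}). A fully ordered start, by contrast, has no free
vortices and gives $m\sim t^{-\eta/4}$ \cite{rb,bbj}. The two
behaviors are separated by a dynamical transition at a nonzero
initial magnetization, where USTB predicts a crossover at a finite
time $t_0$.

The growth of $B$ stops at
$\Lambda_*=\exp[(\theta_*+\eta/4)/\kappa]$. If $\Lambda_*$ is
large compared with both $1$ and $\Lambda_0$, integrating
(\ref{B}) with $d\tau\simeq4\,d\Lambda$ gives
\begin{equation}\label{mc}
\ln(1/m_c)\simeq4\kappa\Lambda_* .
\end{equation}
If instead $\Lambda_0\gg\Lambda_*$, there is no growth anywhere in
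the scaling regime.

In a system of linear size $L$, the bulk result holds while
$Dt\ll L^2$. By the end of that period $\chi$ has fallen to
$L^{-2\kappa\ln\ln L+O(1)}$. The vortices disappear about
$\ln\Lambda$ units of $\tau$ later, and in that time $\chi$ can
regain at most a power of $\Lambda$. Therefore, for $m_0\to0$,
\begin{equation}
\lim_{L\to\infty}\frac{m_{\max}(L)}{m_0}=\sup_t\chi(t)<\infty .
\end{equation}
This replaces the law $m_{\max}\sim m_0L^{(\eta_0-\eta)/2}$ of
Ref.~\cite{cr}.

\subsection{Relation to the Monte Carlo results}

The analysis also explains why the test made in Ref.~\cite{cr}
succeeded. The autocorrelation function $A(t)$ is the response to
a magnetization initially placed on one site. By (\ref{bias}) this
response spreads over an area $\xi^2$, so $A\propto\chi/\xi^2$.
The second moment compares spins within one cell, which share the
angle $\Phi$, so $m^{(2)}\propto\xi^{2-\eta}$.

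The dephasing factor thus drops out of both $\chi/A$ and
$m^{(2)}$, and these are the combinations from which $z$ and
$\eta$ were obtained. With $\lambda/z=-d\ln A/d\ln t$,
Eq.~(\ref{Lambda}) gives
\begin{equation}
z_{\rm eff}=\frac2{\theta+\lambda/z}=2+\frac1{2\Lambda}.
\end{equation}
The short-time method for $\eta$ remains valid, but its success
does not show that $\theta$ is a constant.

The reported values $z=2.16$ to $2.24$ correspond to $\Lambda$
between about $3$ and $2$. The band of Sect.~III\,B is then barely
open. The measured $\theta$ should be read as effective exponents
on the rising part of $\chi(t)$, and they do not conflict with
(\ref{run}).

\section{Exact Results for Slow Vortices}

\subsection{The model}

We now show, without any scaling assumption, that vortex
polarization produces a Gaussian factor as in (\ref{factor}) and
can make the short-time exponent negative.

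Consider the Villain model on the square lattice. Each site has an
angle $\vartheta_x$, and each oriented bond $e=(x,y)$ has an
integer $n_{xy}=-n_{yx}$. The Hamiltonian is
\begin{equation}
H=\frac J2\sum_eu_e^2,\qquad
u_{xy}=\vartheta_y-\vartheta_x-2\pi n_{xy}.
\end{equation}
The model has a KT phase at low temperature \cite{fs}. With
$\eta_s=T/2\pi J$, the angles obey
\begin{equation}\label{lang}
d\vartheta_x=\sum_{y\sim x}u_{xy}\,dt+\sqrt{4\pi\eta_s}\;dW_x .
\end{equation}
Each $n_e$ jumps by $\pm1$ at the rate
$\gamma\min(1,e^{-\Delta H/T})$. These jumps move, create, and
annihilate vortices. The dynamics is local and satisfies detailed
balance. For every $\gamma>0$ it is ergodic on a finite torus, and
the equilibrium state does not depend on $\gamma$. Small $\gamma$
means large core friction $\Lambda_0$.

As in Ref.~\cite{cr}, the initial angles are independent, with
density proportional to $e^{h\cos\vartheta}$, so that
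$m_0=I_1(h)/I_0(h)$. The initial $u_e$ are the angle differences
reduced to the interval between $-\pi$ and $\pi$. This state has a
finite density of vortices. We write
$m(t)=\langle\cos\vartheta_0(t)\rangle$ for any limit point over
tori of size $L\to\infty$.

\subsection{The short-time exponent}

In the initial state, let $\omega(\vartheta_x)$ be the mean of
$u_{xy}$ given $\vartheta_x$, and define
\begin{equation}
S(h)=\langle u_{xy}^2\rangle-2\langle\omega^2\rangle,\qquad
\alpha(h)=\frac{\eta_s}4+\frac{S(h)}{8\pi}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For all $T>0$,
$\gamma\ge0$, real $h$, and $t\ge1$,
\begin{equation}\label{thm}
m(t)=c_t(h)\,t^{-\alpha(h)}+O(\gamma t^{3/2}),
\end{equation}
with an absolute constant in the error term. The amplitude $c_t$
does not depend on $\gamma$. It satisfies $|c_t(h)|\le C|h|$ for
$|h|\le1$, uniformly in $t$. As $t\to\infty$ it converges to a
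real-analytic function $c(h)$ whose zeros are isolated. In
particular, $c(h)\neq0$ for all sufficiently small $h>0$. Finally,
\begin{equation}\label{alpha}
\alpha=\frac T{8\pi J}+\frac\pi{24}-\frac{m_0^2}\pi+O(m_0^4).
\end{equation}}
\medskip

For pinned vortices ($\gamma=0$) it follows that
$|\chi(t)|\le Ct^{-\eta_s/4-\pi/24}$ at all times. For the ergodic
dynamics ($\gamma>0$) and fixed small $m_0$, the decay
$t^{-\alpha}$ holds throughout
$1\ll t\ll\gamma^{-1/(\alpha+3/2)}$. This period can be made as
long as we like without changing any equilibrium property.

\subsection{Proof of the theorem}

\emph{Step 1: solving for the phase.} Let $P_t(x)$ be the heat
kernel of the lattice Laplacian $\Delta$. Put
$G_t=\int_0^tP_s\,ds$ and $g_t(e)=G_t(x)-G_t(y)$ for $e=(x,y)$. We
use the standard estimates
\[
P_t(0)=\frac1{4\pi t}+O(t^{-2}),\qquad
|\nabla P_s(x)|\le\frac{C\,e^{-c|x|/\sqrt{1+s}}}{(1+s)^{3/2}} .
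\]
The second shows that $g_t(e)$ converges as $t\to\infty$, and that
\begin{equation}\label{g}
|g_t(e)|\le\frac C{1+|e|},\qquad
\int_0^t\sum_e|\nabla P_s(e)|\,ds\le C\sqrt t ,
\end{equation}
where $|e|$ is the distance of the bond from the origin. By
Fourier transformation, the $t$-derivative of $\sum_eg_t(e)^2$ is
$2[P_t(0)-P_{2t}(0)]$. Hence
\begin{equation}\label{g2}
\sum_eg_t(e)^2=\frac{\ln t}{4\pi}+\mathrm{const}+o(1).
\end{equation}

Equation (\ref{lang}) is a heat equation for
$\vartheta(t)-\vartheta(0)$. Its sources are the divergence of
$u(0)$, the divergence of $-2\pi[n(t)-n(0)]$, and the noise.
Duhamel's formula and a summation by parts give
\begin{equation}
\vartheta_0(t)=\vartheta_0(0)+\sum_eg_t(e)\,u_e(0)+\Xi_t+E_t .
\end{equation}
Here $\Xi_t$ is Gaussian and independent of the initial state,
with
\[
\langle\Xi_t^2\rangle=4\pi\eta_s\int_0^tP_{2s}(0)\,ds
=\frac{\eta_s}2\ln t+\mathrm{const}+o(1).
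\]
The term $E_t$ comes from the jumps and satisfies
\[
|E_t|\le2\pi\int_0^t\sum_e|\nabla P_{t-s}(e)|\,
|n_e(s)-n_e(0)|\,ds .
\]
Each bond jumps at a total rate at most $2\gamma$, so
$\langle|E_t|\rangle\le C\gamma t^{3/2}$ by (\ref{g}). These
identities hold on a torus and pass to the limit $L\to\infty$,
since the kernels converge in $\ell^1$ at fixed $t$. Using the
symmetry $\vartheta\to-\vartheta$, we obtain
\begin{equation}\label{Z}
m(t)=e^{-\langle\Xi_t^2\rangle/2}Z_t+O(\gamma t^{3/2}),\qquad
Z_t=\Big\langle e^{\,i\vartheta_0+i\sum_eg_t(e)u_e}\Big\rangle .
\end{equation}
The last average, like all those below, is over the initial state.

\emph{Step 2: the variance.} Write
$u_{xy}=\omega(\vartheta_x)-\omega(\vartheta_y)+\psi_{xy}$. By
antisymmetry, $\langle u_e\rangle=\langle\omega\rangle=0$, and
$\psi_{xy}$ has mean zero given either one of its two angles. The
variables $\omega(\vartheta_x)$ and $\psi_e$ are therefore
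mutually uncorrelated, and $\langle\psi_e^2\rangle=S$. Since
$-\Delta G_t=\delta_{x0}-P_t$,
\begin{equation}\label{V}
\mathrm{Var}\sum_eg_t(e)u_e=S\sum_eg_t(e)^2
+\langle\omega^2\rangle\sum_x\big[\delta_{x0}-P_t(x)\big]^2 .
\end{equation}
The last sum tends to $1$.

\emph{Step 3: the higher cumulants.} Let $h$ range over a complex
neighborhood of a compact real interval. Choose the neighborhood
so small that the normalized single-spin measure has total
variation at most $2$. Hold fixed the spins in a square $Q$ around
the origin, and call a bond \emph{outer} if it is not contained in
$Q$. Put $X=\sum_{\rm outer}g_t(e)u_e$ and
$F_e=e^{ig_t(e)u_e}-1$. Write $\langle\cdot\rangle_Q$ for the
average over the spins outside $Q$.

Expand $e^{iX}=\prod(1+F_e)$. Sets of bonds without common sites
are independent. Thus $\langle e^{iX}\rangle_Q$ is the partition
function of a gas of site-disjoint connected sets $\Gamma$ of
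outer bonds. The weights obey
\[
\Big|\Big\langle\prod_{e\in\Gamma}F_e\Big\rangle_Q\Big|
\le\prod_{e\in\Gamma}4\pi|g_t(e)|\le\prod_{e\in\Gamma}a_e,
\qquad a_e=\frac{C}{1+|e|}.
\]

We use the following consequence of the Koteck\'y-Preiss theorem
\cite{kp}. There is an $a_*>0$, depending only on the lattice,
such that for $a_e\le a_*$ the logarithm of the partition function
is given by the convergent cluster expansion. Moreover, consider
the clusters that contain a given bond and have $n$ bonds, counted
with multiplicity. The absolute values of their combinatorial
coefficients sum to at most $a_*^{-n}$.

Choose $Q$ so large that $a_e\le a_*/2$ on all outer bonds. Assign
each cluster to its bond of largest $a_e$. The clusters with
$n\ge3$ then contribute in absolute value at most
\[
\sum_ea_e^3\sum_{n\ge3}a_*^{-n}(a_*/2)^{n-3}<\infty ,
\]
because $\sum_e(1+|e|)^{-3}$ converges. In the clusters with
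$n\le2$, expand $F_e$ to second order in $g_t$. This gives
$i\langle X\rangle_Q-\frac12\mathrm{Var}_QX$, plus local
remainders that are again $O(a_e^3)$.

The mean $\langle X\rangle_Q$ involves only the finitely many
bonds touching $Q$. Likewise $\mathrm{Var}_QX$ differs from
(\ref{V}) by finitely many terms near $Q$. Altogether,
\begin{equation}\label{Zfinal}
Z_t\,e^{\frac S2\sum_eg_t(e)^2}
=\Big\langle\exp\Big(i\vartheta_0
+i\sum_{e\subset Q}g_t(e)u_e+r_t\Big)\Big\rangle ,
\end{equation}
where the average is now over the spins in $Q$. The function $r_t$
is a sum of terms that are analytic in $h$ and converge as
$t\to\infty$. These terms are dominated by a summable sequence
that does not depend on $t$, $h$, or the spins in $Q$.

The right side of (\ref{Zfinal}) is therefore analytic and
uniformly bounded, and it converges as $t\to\infty$. Together with
(\ref{g2}) and (\ref{Z}), this proves (\ref{thm}), with $c_t$
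uniformly bounded on the complex neighborhood. The limit $c$ is
analytic by Vitali's theorem.

\emph{Step 4: the amplitude.} At $h=0$ a global rotation leaves
the initial measure and all $u_e$ unchanged, so $Z_t=0$. Cauchy's
estimate for $c_t'$ then gives $|c_t(h)|\le C|h|$.

For real $h$ the total variation is $1$, so the square $Q$ and the
dominating sequence can be chosen independently of $h$. Take
$t\to\infty$ in (\ref{Zfinal}) and then $h\to\infty$. All angles
tend to zero in probability, and so does each term of the
exponent. By dominated convergence, (\ref{Zfinal}) tends to $1$.
Hence $c$ does not vanish identically, and its zeros are isolated.

\emph{Step 5: the exponent.} Let $\mu_n=I_n(h)/I_0(h)=O(h^n)$, so
that $\mu_1=m_0$. The Fourier series of $u^2$ and $u$ on
$(-\pi,\pi)$ give
\[
\langle u_e^2\rangle=\frac{\pi^2}3
+4\sum_{n\ge1}\frac{(-1)^n\mu_n^2}{n^2},\qquad
\omega(\vartheta)=2\sum_{n\ge1}\frac{(-1)^n\mu_n}n\sin n\vartheta .
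\]
Thus $\langle u_e^2\rangle=\pi^2/3-4m_0^2+O(m_0^4)$ and
$\langle\omega^2\rangle=2m_0^2+O(m_0^4)$. It follows that
$S=\pi^2/3-8m_0^2+O(m_0^4)$, which is (\ref{alpha}).
\hfill$\square$

\medskip
The theorem is the microscopic counterpart of (\ref{factor}). Each
long mode carries a random vortex polarization, and its variance
divided by $8\pi$ is subtracted from the exponent. For pinned
vortices this variance is $S$, inherited from the initial state.
For a conducting gas it is $N\ln\Lambda$, generated during
coarsening, and it grows without bound.

\section{Summary and Discussion}

We examined whether the KT phase has a universal initial exponent
$\eta_0(T)$, and found that dynamic scaling of the vortex gas
excludes it. For a conducting gas, the power law (\ref{ustb}) is
replaced by the running exponent (\ref{run}), whose coefficient
obeys (\ref{bound}). The amplification of a small magnetization is
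then finite, and there is a threshold $m_c>0$. For an insulating
gas the exponent depends on the initial state. The determination
of $\eta$ from short-time data is not affected.

These conclusions have limits. The assumption of Sect.~III\,A has
not been proved for any microscopic dynamics with annihilating
vortices. We have not computed $\kappa$ or $\theta_*$, nor
determined the nature of the transition at $m_c$. The theorem of
Sect.~IV is unconditional, but it concerns the Villain model with
slow vortices. It does not cover the heat-bath clock model, or the
times at which the vortices have moved far.

For heat-bath dynamics the drift of $\theta$ is doubly
logarithmic, and (\ref{mc}) may put $m_c$ far out of numerical
reach. A practical test is to raise $\Lambda_0$ instead, for
example by lowering $\gamma$ in the model of Sect.~IV, and to
measure after coarsening has set in. USTB predicts that $\theta$
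does not change. Equation (\ref{run}) predicts that it falls by
$\kappa$ for each factor of $e$ in $\Lambda$, and eventually
changes sign. The slope $\kappa=N/8\pi$ can be measured
independently from the fluctuations of the vortex current, so the
comparison has no adjustable parameter.

\end{document}
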